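\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{Lema}{Lemma}[section]
\newtheorem{Prop}[Lema]{Proposition}
\newtheorem{Rem}[Lema]{Remark}
\newtheorem{Theo}{Theorem}
\newtheorem{Coro}[Theo]{Corollary}
\renewcommand{\theTheo}{\Alph{Theo}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Edge-preserving maps into curve graphs of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_1$ be a closed orientable surface of genus at least $5$, and let $S_2$ be any orientable surface of finite type. We study maps that send curves of $S_1$ to multicurves of $S_2$, preserve disjointness, and are Lipschitz in train track coordinates. We prove that on a dense open set of measured laminations, such a map is locally a lift to a branched cover followed by an embedding. The global statement is false: we construct Lipschitz superinjective maps from genus $g$ to genus $g+1$ whose images fill the target.
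\end{abstract}

\section*{Introduction}

The surfaces $S$, $S_1$, $S_2$ in this article are connected, orientable, of finite type and of negative Euler characteristic. A \emph{curve} is the isotopy class of an essential simple closed curve. Two curves are \emph{disjoint} if they are distinct and have intersection number zero, and a \emph{multicurve} is a nonempty set of pairwise disjoint curves. The curve graph $\C(S)$ of Harvey \cite{Har} has the curves as vertices and the disjoint pairs as edges.

Ivanov \cite{Iva}, Korkmaz \cite{Kor} and Luo \cite{Luo1} showed that, apart from a few small surfaces, automorphisms of $\C(S)$ come from homeomorphisms. Irmak \cite{Irm} and Behrstock and Margalit \cite{BM} treated \emph{superinjective} self-maps, that is, those preserving both zero and nonzero intersection. Shackleton \cite{Sha} treated locally injective maps, and Hern\'andez Hern\'andez \cite{HH} treated all edge-preserving maps $\C(S_1)\to\C(S_2)$ with $S_1$ of genus at least $3$. In all of these results the complexity of the target is at most that of the domain, so that pants decompositions go to pants decompositions.

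For larger targets there are three classical constructions (see \cite{AS2,RS}). One can embed $S_1$ in $S_2$, one can puncture $S_1$ away from its simple geodesics \cite{BS}, and one can lift to a finite cover. It is natural to ask to what extent these account for all maps. Aramayona \cite{Ara} classified embeddings between pants graphs with no restriction on the target, and the problem of rigidity for non-homeomorphic surfaces is raised in \cite{Pap}. For curve graphs some hypothesis is unavoidable. Indeed, $\C(S_1)$ has finite chromatic number \cite{BBF,GGV}, so it has an edge-preserving map onto a multicurve in a sphere with many punctures.

Here we replace the bound on the complexity by a regularity hypothesis that all three constructions satisfy. Since covers send curves to multicurves, we allow several values. An \emph{edge-preserving multimap} $\varphi$ from $\C(S_1)$ to $\C(S_2)$ assigns a multicurve $\varphi(\alpha)$ to each curve $\alpha$, so that if $\alpha$ and $\beta$ are disjoint then every curve of $\varphi(\alpha)$ is disjoint from every curve of $\varphi(\beta)$. It extends to \emph{integral laminations} (multicurves with positive integer weights) by
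\[
\Phi\Big(\sum n_j\alpha_j\Big)=\sum n_j\varphi(\alpha_j).
\]
We call $\varphi$ \emph{Lipschitz} if, for every train track $\tau$ on $S_1$ and every curve $\delta$ on $S_2$, the number $i(\Phi(\mu),\delta)$ is a Lipschitz function of the weights of $\mu$ on $\tau$.

Let $\rho$ be a train track on a closed surface $S_1$ whose complementary regions are discs, and let $N(\rho)$ be its tie neighbourhood. We say $\varphi$ is \emph{geometric of degree $d$ on $\rho$} if there are a $d$-sheeted covering $p:\widetilde N\to N(\rho)$, possibly disconnected, and an embedding $\iota:\widetilde N\to S_2$ such that
\[
\varphi(\alpha)=\iota(p^{-1}(\alpha))\quad\text{for every curve $\alpha$ carried by $\rho$.}
\]
As $N(\rho)$ is $S_1$ with finitely many holes, this is a composition of the three constructions.

\begin{Theo}\label{ThmA}
Let $S_1$ be closed of genus $g\geq5$, let $S_2$ be arbitrary, and let $\varphi$ be a Lipschitz edge-preserving multimap from $\C(S_1)$ to $\C(S_2)$. Then every point of a dense open subset of the space $\ML(S_1)$ of measured laminations has a neighbourhood carried by a train track on which $\varphi$ is geometric.
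\end{Theo}

\begin{Coro}\label{CorB}
In Theorem \ref{ThmA}, each degree $d$ that occurs satisfies
\[
\operatorname{genus}(S_2)\geq d(g-1)+1.
\]
In particular the genus cannot decrease, however many punctures $S_2$ has. If $\varphi$ is an edge-preserving map $\C(S_1)\to\C(S_2)$ in the usual, single-valued sense, then $d=1$.
\end{Coro}

The closest earlier results on measured laminations are those of Luo \cite{Luo2} and of Ohshika and Papadopoulos \cite{OP}, which concern self-homeomorphisms of the lamination space of one surface.

To prove Theorem \ref{ThmA}, in Section \ref{sec1} we show that $\Phi$ is locally linear on a dense open set. In Section \ref{sec2} we describe a train track around a pants decomposition, on which disjoint local pieces extend to disjoint laminations. In Section \ref{sec3} we cut the image laminations into corresponding pieces. We assemble these into a covering with folds, and we remove the folds by passing to a smaller open set.

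Finally, in Section \ref{sec4} we show that the conclusion has to be local. One extra handle already gives superinjective maps that are not classical.

\begin{Theo}\label{ThmC}
Let $S_1$ and $S_2$ be closed, of genera $h>g\geq2$ for $S_2$ and $S_1$ respectively. There is a Lipschitz superinjective map $\C(S_1)\to\C(S_2)$ whose image fills $S_2$.
\end{Theo}

If $h<2g-1$ there is no room for a nontrivial cover, so a composition of the classical constructions has its image in a subsurface of genus $g$. The maps of Theorem \ref{ThmC} are then not such compositions. Shackleton \cite{Sha} obtained non-classical embeddings by moving a single curve out of a subsurface, but these are not superinjective.

We point out that Theorem \ref{ThmA} does not contain the theorem of \cite{HH}, which needs no regularity and allows punctures in $S_1$. We do not know whether the Lipschitz hypothesis can be weakened to the existence of a continuous extension of $\Phi$ to $\ML(S_1)$.

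\section{Lipschitz maps and train tracks}\label{sec1}

Our train tracks are transversely recurrent. For a track $\tau$, let $V(\tau)$ be the space of real solutions of the switch conditions, and let $M(\tau)$ be the cone of nonnegative solutions. We identify $M(\tau)$ with the set of measured laminations carried by $\tau$. If a track $\sigma$ is carried by $\tau$, the inclusion $M(\sigma)\subset M(\tau)$ is linear. We use the following standard facts (see \cite{PH,FLP}).

\begin{enumerate}
\item[(T1)] Finitely many cones $M(\tau)$ of full dimension cover $\ML(S)$. A lamination carried by $\tau$ determines its weights. Its intersection number with a fixed curve is a piecewise linear function of the weights, with finitely many pieces. Intersection numbers with a suitable finite set of curves determine a lamination.
\item[(T2)] Two integral laminations carried by $\tau$ can be drawn in $N(\tau)$, transverse to the ties, in minimal position. If their intersection number is zero, the sum of their weights describes their union.
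\item[(T3)] The geodesic laminations carried by $\tau$ form a closed set in the Hausdorff topology. Asymptotic leaves eventually follow the same train path.
\item[(T4)] Each of the following is projectively dense in $\ML(S)$: the curves, the attracting laminations of pseudo-Anosov classes, and the laminations that are both minimal and maximal.
\end{enumerate}

Each classical construction sends finitely many tracks, whose cones cover $\ML(S_1)$, to tracks on $S_2$. For puncturing this follows from the compactness of the space of geodesic laminations. By (T1) these constructions are therefore Lipschitz.

The first lemma does not involve surfaces and is presumably folklore.

\begin{Lema}\label{lattice}
Let $K\subset\R^n$ be an open convex cone, and let $u:K\cap\Z^n\to\Z$ be Lipschitz with $u(kz)=ku(z)$ for all positive integers $k$. Then every nonempty open subcone of $K$ contains one on which $u$ is linear.
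\end{Lema}

\begin{proof}
Extend $u$ to a homogeneous Lipschitz function on $K$. Let $z$ be a point of differentiability. By Dirichlet's theorem there are $t_j\to\infty$ and $z_j\in\Z^n$ with $z_j-t_jz\to0$. For fixed $v\in\Z^n$, homogeneity gives
\[
u(z_j+v)=t_ju(z)+du_z(v)+o(1).
\]
Hence $du_z(v)=\lim\big(u(z_j+v)-u(z_j)\big)$ is an integer. The forms $du_z$ are integral and bounded, so there are finitely many of them. Since $u(z)=du_z(z)$, Rademacher's theorem and continuity show that at every point $u$ agrees with one of these forms. Away from the hyperplanes where two of the forms coincide, $u$ is locally linear.
\end{proof}

\begin{Lema}\label{linear}
Let $\varphi$ be Lipschitz. Every nonempty open cone of $\ML(S_1)$ contains a nonempty open convex subcone $O$ of some $M(\tau_1)$ on which $\Phi$ is the restriction of a linear map $V(\tau_1)\to V(\tau_2)$, for some track $\tau_2$ on $S_2$.
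\end{Lema}

\begin{proof}
Let $I:\ML(S_2)\to\R^r$ be an injective map given by intersection numbers. By Lemma \ref{lattice}, $I\circ\Phi$ agrees with a linear map $A$ on some open subcone. By (T1), $\ML(S_2)$ is a finite union of closed polyhedral cones $K\subset M(\tau_2)$ on which $I$ is linear. Integral points are projectively dense, so the closed sets $A^{-1}(I(K))$ cover our subcone. One of them contains an open convex cone $O$, and there $\Phi=(I|_K)^{-1}\circ A$.
\end{proof}

We also need Thurston's operation of spinning. Call a geodesic lamination $\Lambda$ \emph{finite} if it has finitely many leaves. Its non-closed leaves spiral at both ends onto closed leaves. Let $\tau(\Lambda,n)$ be the track obtained by following each end for $n$ turns from a fixed starting point and then merging it into the closed leaf. By (T3), a track that carries $\Lambda$ also carries $\tau(\Lambda,n)$ for large $n$.

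\begin{Lema}\label{spin}
Let a multicurve $Q$ and an integral lamination $\nu$ be carried by $\tau$. For positive integers $t=(t_\gamma)_{\gamma\in Q}$, let $\nu_t$ have weights $\nu+\sum t_\gamma\gamma$. As $\min t_\gamma\to\infty$, the support of $\nu_t$ converges to a finite lamination $\Lambda\supset Q$ carried by $\tau$, whose non-closed leaves spiral onto $Q$. For each $n$, $\nu_t$ is eventually carried by $\tau(\Lambda,n)$.
\end{Lema}

\begin{proof}
Draw $\nu$ and $Q$ transverse to the ties and to each other, and take a thin annulus around each $\gamma\in Q$. We obtain $\nu_t$ by inserting $t_\gamma$ copies of $\gamma$ and smoothing all crossings transversely to the ties. Go once around the annulus. At each crossing arc of $\nu$, one arc enters on one side, the $t_\gamma$ copies shift by one place, and one arc leaves on the other side. Let $D$ be the total shift.

Once $t_\gamma$ exceeds the number of crossings, the arcs that leave by the side where they entered do not depend on $t_\gamma$. If $D=0$, the rest consists of a growing number of copies of $\gamma$. Otherwise it consists of $|D|$ arcs crossing the annulus, with a fixed set of endpoints and with twisting tending to infinity. Thus, outside thinner annuli, $\nu_t$ is a fixed system of arcs and curves. Spinning the ends of these arcs onto $Q$ gives $\Lambda$.
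\end{proof}

\section{The pants track}\label{sec2}

Let $S_1$ be closed of genus $g\geq5$, and let $G$ be the prism over a cycle of length $g-1$. This is a simple, triangle-free, $3$-connected trivalent graph with $2g-2$ vertices. Let $P$ be a pants decomposition of $S_1$ with dual graph $G$. We identify the curves of $P$, called \emph{cuffs}, with the edges of $G$.

Each pair of pants contains three disjoint arcs joining distinct cuffs, called \emph{seams}. We write $xy$ for the seam joining the cuffs $x$ and $y$. Let $T$ be the product of the left Dehn twists along the cuffs. Spinning the seams in the direction of $T$ gives a finite lamination $\Lambda_P$. A \emph{pants track} is a track $\sigma_0=\tau(\Lambda_P,n)$. Its cone has full dimension, and $T^k\sigma_0$ is again a pants track. In terms of weights,
\[
T\mu=\mu+\sum_{x\in P}i(\mu,x)\,x.
\]
Two elements of $M(\sigma_0)$ with the same seam weights differ by a combination of cuffs.

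For $x\in P$, let $\sigma_0(x)$ consist of the circle $x$ and the four half-seams attached to it. A \emph{strand} at $x$ is a train path crossing $\sigma_0(x)$ from the midpoint of one seam to the midpoint of another. We also regard a strand as a system of weights on $\sigma_0(x)$.

In the universal cover of the annulus around $x$, number the seams on each side consecutively. A strand is then a pair $(u,v)\in\Z^2$ modulo $(2,2)$. With a suitable direction of numbering, every pair with $v-u$ large is a strand, and adding $2$ to $v$ adds $x$ to the weights. Two strands can be drawn disjointly if and only if $(u-u')(v-v')\geq0$ for all their representatives.

\begin{Rem}\label{walks}
Let $G'$ be obtained from $G$ by deleting one edge, two non-adjacent edges, one vertex, or two adjacent vertices. Then $G'$ is connected, has minimum degree at least $2$, and has first Betti number at least $g-3\geq2$. Hence any two oriented edges of $G'$ are joined by a non-backtracking walk in $G'$.
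\end{Rem}

A closed non-backtracking walk in $G$ gives seam weights, by counting its turns. These are the seam weights of an integral lamination carried by $\sigma_0$.

Let $x_1,\dots,x_k$ be the edges of an embedded path in $G$, with $k\leq3$. A \emph{passage} along it is a train path made of one strand at each $x_j$, with consecutive strands meeting in the seam $x_jx_{j+1}$.

\begin{Lema}\label{colours}
\begin{enumerate}
\item Any two integral laminations in $M(\sigma_0)$ have the same seam weights as two integral laminations in $M(\sigma_0)$ with intersection number zero.
\item Suppose two passages along $x_1,\dots,x_k$ can be drawn disjointly. Then there are integral $\mu,\mu'\in M(\sigma_0)$ with $i(\mu,\mu')=0$ whose restrictions to $\bigcup_j\sigma_0(x_j)$ are exactly these passages.
\end{enumerate}
\end{Lema}

\begin{proof}
For (1), colour the two systems of seams red and blue. The seams cut each pair of pants into two hexagons. Choose one, and along each seam draw the red arcs nearer to it than the blue arcs. On each boundary circle the endpoints of each colour are then consecutive. Across each cuff we can therefore join the endpoints by disjoint arcs that respect the colours. With enough twisting the result is carried by $\sigma_0$.

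For (2), each passage determines a non-backtracking walk $x_0,x_1,\dots,x_{k+1}$. Delete from $G$ the edges $x_1,\dots,x_k$ and the vertices between them. As $G$ is simple and triangle-free, $x_0$ and $x_{k+1}$ survive. By Remark \ref{walks} we can close up each walk in the remaining graph. Keep the given drawing at $x_1,\dots,x_k$ and in the pants between them, and proceed as in (1) elsewhere. In each of the two distinct pairs of pants at the ends of the path, the given drawing prescribes the order of the colours along at most one seam. We choose the hexagon accordingly.
\end{proof}

\section{Edge-preserving multimaps}\label{sec3}

Throughout this section $\varphi$ is as in Theorem \ref{ThmA}, and $O$, $\tau_1$, $\tau_2$ are as in Lemma \ref{linear}. We look for a track $\rho$ on which $\varphi$ is geometric, such that $M(\rho)\setminus\{0\}$ lies in $O$ and has nonempty interior. In Subsection \ref{sub1} we build a track on $S_2$ around the image of a pants decomposition. In Subsection \ref{sub2} we cut it into pieces, and in Subsection \ref{sub3} we map these pieces to $S_1$. The last two subsections contain the proofs of Theorem \ref{ThmA} and Corollary \ref{CorB}.

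\begin{Rem}\label{mult}
Let $\ell\geq0$ be a linear form on a train track cone with nonempty interior. If $\Phi(\mu)$ contains at least $\ell(\mu)$ parallel copies of one curve for every integral $\mu$ in the cone, then $\ell=0$. Otherwise, by (T4), the cone would contain a curve $\alpha$ with $\ell(\alpha)>1$, whereas all weights of $\Phi(\alpha)$ equal one.
\end{Rem}

\subsection{A track around $\varphi(P)$}\label{sub1}

Applying a high power of a pseudo-Anosov class with attracting lamination in $O$, we may assume that all cuffs of $P$ lie in $O$. For every nonzero integral $\mu\in M(\sigma_0)$ we then have $T^k\mu\in O$ for large $k$. If all seam weights of $\mu$ are positive, the supports of $T^k\mu$ converge to $\Lambda_P$. So $\tau_1$ carries $\Lambda_P$, and hence $T^k\sigma_0$ for large $k$.

The cone $M(\sigma_0)$ is finitely generated and $O$ is convex. After replacing $\sigma_0$ by $T^k\sigma_0$ we may thus assume that $M(\sigma_0)\setminus\{0\}\subset O$ and that $\Phi:M(\sigma_0)\to M(\tau_2)$ is linear. Let $Q$ be the multicurve $\bigsqcup_{x\in P}\varphi(x)$.

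\begin{Lema}\label{theta}
After another such replacement, $\Phi$ is given on $M(\sigma_0)$ by a linear map to $M(\theta)$, where $\theta$ is a track made of the circles of $Q$ and finitely many arcs with both ends on these circles. Every arc has positive weight for some $\mu$. A train path entering a circle from one side can leave it only on the other side.
\end{Lema}

\begin{proof}
For integral $\mu\in M(\sigma_0)$, apply Lemma \ref{spin} to
\[
\Phi\Big(\mu+\sum t_xx\Big)=\Phi(\mu)+\sum t_x\Phi(x),
\]
and call the limit $\Lambda_\mu$. It depends only on the seam weights of $\mu$. Take $t_x=k\,i(\mu,x)$ if $i(\mu,x)>0$, and $t_x=k$ otherwise. Then $\mu+\sum t_xx$ is the union of $T^k\mu$ with copies of cuffs. Hence the leaves of $\Lambda_\mu\setminus Q$ are limits of leaves of $\Phi(T^k\mu)$.

If $i(\mu,\mu')=0$ then $i(\Phi(T^k\mu),\Phi(T^k\mu'))=0$, so $\Lambda_\mu$ and $\Lambda_{\mu'}$ do not cross. By Lemma \ref{colours}(1), no two of the laminations $\Lambda_\mu$ cross.

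Let $\mu_1,\dots,\mu_r$ be integral generators of $M(\sigma_0)$. Then $\Lambda=\bigcup\Lambda_{\mu_j}$ is a finite lamination carried by $\tau_2$. Fix $n$ such that $\tau_2$ carries $\theta=\tau(\Lambda,n)$. For large $k$, $\theta$ carries every $\Phi(T^k\mu_j)$. By linearity on $\tau_2$, it also carries the image of any nonnegative combination of the $T^k\mu_j$, with the corresponding combination of weights. Replace $\sigma_0$ by $T^k\sigma_0$ and delete the branches whose weight is always zero.

Closed leaves of $\Lambda$ outside $Q$ are isolated, so they have been deleted by Remark \ref{mult}. The last assertion holds because the leaves on a given side of a closed leaf all spiral in the same direction.
\end{proof}

\subsection{Gates}\label{sub2}

An arc of $\theta$ is a \emph{gate} if its ends lie on $\varphi(x)$ and $\varphi(y)$ with $x\neq y$. Cutting all gates at their midpoints divides $\theta$ into pieces $\theta(x)\supset\varphi(x)$, for $x\in P$.

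\begin{Lema}\label{local}
The weights of $\Phi(\mu)$ on $\theta(x)$ are linear functions of the weights of $\mu$ on $\sigma_0(x)$. If a gate $e$ joins $\varphi(x)$ to $\varphi(y)$, then $x$ and $y$ are adjacent edges of $G$, and the weight of $e$ is $r_e\,\mu(xy)$ for a positive integer $r_e$.
\end{Lema}

\begin{proof}
Suppose that an integral $\mu\in M(\sigma_0)$ vanishes on $\sigma_0(x)$. Its components are disjoint from $x$, so those of $\Phi(\mu)$ are disjoint from the curves of $\varphi(x)$. By (T2) and the last assertion of Lemma \ref{theta}, $\Phi(\mu)$ vanishes on $\theta(x)$. By Remark \ref{walks}, some such $\mu$ is positive on all branches outside $\sigma_0(x)$. These $\mu$ therefore span the kernel of restriction to $\sigma_0(x)$, which proves the first statement.

The weight of $e$ vanishes at $\mu=x$, so it depends only on the four seam weights at $x$. Consider a walk $w,x,z$ with $y\notin\{w,z\}$. It extends to a closed non-backtracking walk that uses $x$ once and avoids $y$. To see this, apply Remark \ref{walks} after deleting $x$ and $y$ if they are not adjacent, and after deleting their common vertex if they are.

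Thus the weight of $e$ vanishes on every strand at $x$ that has no end in a seam leading to $y$. As this weight is not identically zero, the seam $xy$ exists and the weight is a multiple of $\mu(xy)$. The factor is a positive integer, because some integral $\mu$ has $\mu(xy)=1$.
\end{proof}

We say that $e$ lies \emph{over} the seam $xy$. By Lemma \ref{colours}(2), each strand $s$ at $x$ is the restriction of an integral lamination $\mu$. Let $R(s)$ be the part of $\Phi(\mu)$ in $\theta(x)$. It depends only on $s$. It is a system of disjoint train paths, each of which is closed or has both ends at gates. If two strands $s,s'$ can be drawn disjointly, then so can $R(s)$ and $R(s')$, by Lemma \ref{colours}(2) and (T2).

\begin{Lema}\label{one}
For every gate $e$ we have $r_e=1$.
\end{Lema}

\begin{proof}
Let $e$ lie over $xy$ and end on $\gamma\in\varphi(x)$. Choose coordinates at $x$ so that $xy$ corresponds to even $u$. For large $n$ put
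\[
s=(0,n),\qquad s^-=(1,n),\qquad s^+=(1,n+2)=s^-+x.
\]
For every $j\geq0$, the strand $s+jx$ is disjoint from both $s^\pm+jx$. The gate $e$ has weight $r_e$ in $R(s)$ and weight $0$ in $R(s^\pm)$.

Let $A$ be an annulus around the circle $\gamma$, and orient the train paths in $A$ along $\gamma$. The non-closed ones all cross $A$ in the same direction. The system $R(s)$ contains a crossing path. So does $R(s^\pm)$, since otherwise $R(s^\pm+x)$ would contain $\gamma$, which crosses $R(s+x)$.

Let $\eta$ be an arc across $A$ with endpoints outside $N(\theta)$. For a strand $s'$, let $\psi(s')$ be the algebraic intersection number of $R(s')\cap A$ with $\eta$, with signs chosen so that $\gamma$ counts $+1$. This is linear in the weights. Since $\gamma$ has weight one in $\Phi(x)$, we have $\psi(s'+jx)=\psi(s')+j$. Disjoint arcs crossing $A$ in the same direction cannot have intersection numbers of opposite signs with $\eta$. Therefore
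\[
\big(\psi(s)+j\big)\big(\psi(s^\pm)+j\big)\geq0\qquad\text{for all }j\geq0.
\]
If $\eta$ is twisted enough, the three integers $\psi(s),\psi(s^\pm)$ are negative, and it follows that $|\psi(s)-\psi(s^\pm)|\leq1$. As $\psi(s^+)=\psi(s^-)+1$, we get
\[
\psi(s)-\psi(s^-)\in\{0,1\}.
\]
This holds for every sufficiently twisted $\eta$. Sliding an endpoint of $\eta$ across $e$ changes $\psi(s)$ by $\pm r_e$ and leaves $\psi(s^-)$ unchanged. Hence $r_e\leq1$.
\end{proof}

\subsection{A covering with folds}\label{sub3}

At each cuff choose, for some large $n$, the four pairwise disjoint strands
\[
(0,n),\qquad(0,n+1),\qquad(1,n+1),\qquad(1,n+2).
\]
Their alternating sum is $-x$, so they form a basis for the weights on $\sigma_0(x)$. Replace each circle of $\sigma_0$ by these four strands. This gives a track $\sigma$ carried by $\sigma_0$, whose complementary regions are discs. Each seam is a large branch of $\sigma$, with two strands at each end. Giving every strand weight one shows that $M(\sigma)$ has nonempty interior.

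The surface $N(\sigma)$ is the union of one rectangle for each strand and one \emph{junction} for each seam. A junction consists of the seam together with short initial pieces of its four strands.

\begin{Prop}\label{folded}
There are a subsurface $\Sigma\subset S_2$ foliated by ties, and a continuous map $\pi:\Sigma\to N(\sigma)$ sending each tie homeomorphically to a tie, such that:
\begin{enumerate}
\item the preimage of each junction is a finite union of disjoint copies of it;
\item each component of the preimage of a strand rectangle is a rectangle, which is either mapped homeomorphically or folded along a tie onto one half;
\item $\Phi(\mu)=\pi^{-1}(\mu)$ for every integral $\mu\in M(\sigma)$.
\end{enumerate}
\end{Prop}

\begin{proof}
The systems $R(s)$ of the four strands at $x$ are pairwise non-crossing, so they can be drawn disjointly all at once. Thicken each of their components to a \emph{ribbon} with label $s$. By Lemma \ref{local}, $\Phi(\mu)$ is obtained by putting $\mu(s)$ parallel paths in each ribbon labelled $s$ and joining the ends in order at each gate. There are no closed ribbons, by Remark \ref{mult}.

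\emph{Step 1: the junctions.} Let $a=xy$ be a seam. Call its strands $s_1,s_2$ at $x$ and $s_3,s_4$ at $y$, with $s_1$ and $s_3$ on the same side of $a$. By Lemma \ref{one}, a gate over $a$ has exactly two ribbon ends on its $x$ side, labelled $s_1,s_2$, and exactly two on its $y$ side, labelled $s_3,s_4$.

Call the two ribbons on one side of a gate \emph{twins} if they follow the same train path. Twins run side by side to a second gate over $a$ and occupy all of it. Ribbons that are not twins diverge, so their order at the gate is the same in every disjoint drawing.

Join the gates over $a$ into maximal chains along twins. Each chain is a band containing $\mu(a)$ parallel paths of $\Phi(\mu)$. By Remark \ref{mult} no chain is closed. So each chain has two ends, each of type $x$ or of type $y$, and at each end two ribbons diverge.

The passages $s_1s_3$ and $s_2s_4$ are disjoint. Extend them to $\mu,\mu'$ by Lemma \ref{colours}(2). Both $\Phi(\mu)$ and $\Phi(\mu')$ run once along every chain over $a$. The first leaves at both ends by the ribbons of odd index, and the second by those of even index. Since they do not cross, the two ribbons of odd index lie on the same side of the chain.

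Consequently a chain with ends of different types is a copy of the junction of $a$. If both ends have type $x$, we cut the chain lengthwise into two bands labelled $s_1,s_2$ and append these to the adjacent ribbons. We treat two ends of type $y$ in the same way. Any closed band so produced is excluded by Remark \ref{mult}. We obtain a subsurface $\Sigma$ made of copies of junctions and of labelled rectangles, where a rectangle labelled $s$ joins two ends labelled $s$. The lamination $\Phi(\mu)$ has weight $\mu(s)$ on each such rectangle.

\emph{Step 2: the rectangles.} Let $s$ be a strand at $x$ joining the seams $xy$ and $xz$, and let $B$ be a rectangle labelled $s$. It joins two copies $J_1,J_2$ of junctions, each lying over $xy$ or $xz$. Each $J_i$ identifies the two long sides of $B$ with those of $s$. We claim that the two identifications agree.

Let $s_3,s_4$ be the strands at $y$ ending in $xy$, and let $s_5,s_6$ be those at $z$ ending in $xz$, with $s_3$ and $s_5$ on the same side of $s$. Extend the disjoint passages $s_3ss_5$ and $s_4ss_6$ to $\nu,\nu'$ by Lemma \ref{colours}(2). Both $\Phi(\nu)$ and $\Phi(\nu')$ contain every ribbon labelled $s$, and both run once along every chain over $xy$ or $xz$. Hence both follow the train path through $J_1$, $B$ and $J_2$.

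At the two outer ends of this path they diverge. There $\Phi(\nu)$ takes ribbons labelled $s_3$ or $s_5$, and $\Phi(\nu')$ takes ribbons labelled $s_4$ or $s_6$. As they do not cross, the two ribbons taken by $\Phi(\nu)$ are on the same side of $B$. Both $J_i$ identify this side with the side of $s$ containing $s_3$ and $s_5$. This proves the claim.

We can now extend the maps on the junctions over $B$. The extension is a homeomorphism if the ends of $B$ lie over different ends of $s$, and a fold otherwise. Finally, $\pi^{-1}(\mu)$ and $\Phi(\mu)$ are transverse to the ties and have the same weights, which gives (3).
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}

\begin{proof}[\textbf{Proof of Theorem \ref{ThmA}}]
Choose a minimal and maximal lamination $\lambda$ in the interior of $M(\sigma)$, and realise it as a measured foliation of $N(\sigma)$. Every half-leaf is dense and no leaf joins two cusps. We measure the length of a leaf segment by the number of branches it traverses.

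For a leaf segment $w$ with ends in junctions, $\pi^{-1}(w)$ is a compact $1$-manifold. Define the \emph{rank} of $w$ as the number of its components that join the preimages of the two ends. The rank depends only on the train path of $w$, and it cannot increase when $w$ is extended. Let $d$ be the least rank. By minimality, every sufficiently long segment follows, at some point, a fixed path of rank $d$. So there is $L$ such that all segments of length at least $L$ have rank $d$.

Choose a point of a junction on a nonsingular leaf, and slit $N(\sigma)$ along long initial segments of the singular leaves. Let $J$ be the interval around our point that the slits cut out of its tie. If the slits are long enough, flowing $J$ for length $L$ in both directions sweeps out an embedded rectangle containing no cusp of $\sigma$. Now extend each slit until it first meets the interior of $J$.

The result is the tie neighbourhood of a track $\rho$ with the single switch $J$. Its branches are the first return rectangles, all of length greater than $L$. As no leaf joins two cusps, the complementary regions of $\rho$ are discs, and the same slits exist for all weights near $\lambda$. Thus $M(\rho)\subset M(\sigma)$ is a neighbourhood of $\lambda$.

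Consider the intervals of $\pi^{-1}(J)$ and one side of $J$. Over the rectangle of length $L$ on that side, exactly $d$ of these intervals are joined to the far end. Call them \emph{free} on that side. The others are joined in pairs by bands of the full width of $J$.

The pairings on the two sides link the intervals into paths and cycles. The rectangle of length $2L$ has rank $d$. Hence there are $d$ paths with one free end on each side, and these use up all the free ends. Each such path, together with its bands, is an embedded rectangle in $S_2$ whose ties are mapped homeomorphically across the full width of $J$. We regard it as a thickened copy of the switch $J$.

Over each branch of $\rho$ there are exactly $d$ bands joining its two ends. They start and finish at the free intervals, because the leaves starting at the other intervals turn back within length $L$. Let $\widetilde N\subset S_2$ be the union of these bands and the $d$ thickened switches. Shrinking each thickened switch to a tie identifies $\widetilde N$ with a $d$-sheeted cover of $N(\rho)$.

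For integral $\mu\in M(\rho)$, Proposition \ref{folded} shows that $\Phi(\mu)$ consists of the lift of $\mu$ to $\widetilde N$, together with parallel curves in finitely many annuli. These annuli come from the cycles above and from closed bands over single branches. The number of curves in any one of them is a nonzero linear form in $\mu$, so by Remark \ref{mult} there are no such annuli. Therefore $d\geq1$ and $\varphi$ is geometric of degree $d$ on $\rho$.

By Lemma \ref{linear}, the cone $O$ can be chosen inside any nonempty open cone of $\ML(S_1)$. The interiors of the cones $M(\rho)$ so obtained therefore have dense union.
\end{proof}

\subsection{Proof of Corollary \ref{CorB}}

\begin{proof}[\textbf{Proof of Corollary \ref{CorB}}]
A component of $\widetilde N$ of degree $d_j$ extends to a branched cover of $S_1$, so it has genus at least $d_j(g-1)+1$. The components are disjointly embedded in $S_2$, and summing gives the inequality.

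Suppose now that $\varphi$ is single-valued. Choose a nonseparating curve $\alpha$ in the interior of $M(\rho)$ and a curve $\beta$ with $i(\alpha,\beta)=1$. After twisting $\beta$ about $\alpha$ we have $\beta\in M(\rho)$. Draw the two curves in $N(\rho)$ crossing once, and orient them in the same direction across the tie at the crossing.

For $n\geq0$, the weights $\beta+n\alpha$ describe a curve representing $\alpha^n\beta$ in $\pi_1(N(\rho))$. All curves carried by $\rho$ have connected preimage, so $\alpha$ and every $\alpha^n\beta$ act on the fibre as $d$-cycles. Since $\alpha$ acts transitively, some $\alpha^n\beta$ has a fixed point. Hence $d=1$.
\end{proof}

\section{Proof of Theorem \ref{ThmC}}\label{sec4}

We replace an annulus of $S_1$ by a surface of positive genus. The route that an arc takes through the new surface will depend on how many times it twisted in the annulus.

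Decompose $S_1$ into pairs of pants and annuli. Let $A$ be one of the annuli, with nonseparating core $x$, and let $Y$ be the closure of its complement. Write $S_2=Y\cup W$, where $W$ has genus $k=h-g$ and two boundary components. Give each pair of pants a hyperbolic metric with geodesic boundary. In each component of $\partial Y$ choose an interval, the \emph{window}, containing the endpoints of the finitely many simple orthogeodesics of the adjacent pair of pants.

We use the normal position behind Dehn--Thurston coordinates \cite{PH}. An integral lamination on $S_1$ or $S_2$ is \emph{normal} if it meets the boundaries of the pants minimally, and meets the pants in arcs close and parallel to orthogeodesics. Every integral lamination has a normal position, and the components of a normal lamination are normal. Its arcs in $A$, or in $W$, are unique up to isotopy keeping endpoints in the windows. Indeed, in the universal cover their endpoints are determined by the common perpendiculars of the successive boundary lines that it crosses.

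Fix an arc $a$ across $A$ joining the windows, and put $a_n=T_x^n(a)$. These are all the arcs joining the windows, and $a_n,a_m$ can be drawn disjointly if and only if $|n-m|\leq1$.

Fix an arc $b$ across $W$ joining the windows, and a curve $c$ parallel to one component of $\partial W$. Choose the sign of the algebraic intersection number so that $T_\gamma(z)=z+\langle z,\gamma\rangle\gamma$. Let $e_1,\dots,e_{2k}$ be a geometric symplectic basis of $H_1(W\setminus b)$, ordered so that $\langle e_j,e_i\rangle\geq0$ for $j>i$.

For $1\leq n\leq2k$, let $c_n$ be a band sum representing $[c]+e_n$. For all other $n\in\Z$ let $c_n=c$. Each $c_n$ crosses $b$ once, and we orient $c$ so that $\langle b,c_n\rangle=1$. Define
\[
f_0=\mathrm{id},\qquad f_n=f_{n-1}T_{c_n},\qquad b_n=f_n(b)\qquad(n\in\Z).
\]

Let $U$ be a regular neighbourhood of $Y\cup a\cup x$. It is $S_1$ with two holes. There is an embedding $j_n:U\to S_2$ that is the identity on $Y$ and sends $a$ to $b$ and $x$ to $c_n$. The embedding
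\[
\iota_n=f_{n-1}\circ j_n\circ T_x^{1-n}
\]
sends $a_{n-1}$ to $b_{n-1}$ and $a_n$ to $b_n$. The $\iota_n$ with $n\leq0$ are isotopic to each other, as are those with $n>2k$. In both ranges they send $x$ to $c$.

\begin{Lema}\label{arcs}
If $m\geq2$, then $b_n$ and $b_{n+m}$ cannot be drawn disjointly.
\end{Lema}

\begin{proof}
Applying $f_n^{-1}$, we compare $b$ with $b'=T_{c_{n+1}}\cdots T_{c_{n+m}}(b)$. Closing up along the windows gives
\[
[b'-b]=\sum_{i=n+1}^{n+m}q_i[c_i],\qquad q_i=1+\sum_{j>i}q_j\langle c_j,c_i\rangle\geq1.
\]
Hence $\langle b,b'-b\rangle\geq m\geq2$. If $b$ and $b'$ were disjoint, the closed curve $b'-b$ could be drawn crossing $b$ at most once.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ThmC}}]
Put $\varphi(x)=c$. For any other curve $\alpha$, take its normal position, keep its part in $Y$, and replace each arc $a_n$ by $b_n$. The arcs of $\alpha$ in $A$ are copies of $a_{n-1}$ and $a_n$ for some $n$. Hence the result $\varphi(\alpha)$ equals $\iota_n(\alpha)$, an essential simple closed curve in normal position.

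\emph{The map is superinjective.} Normal position gives $i(\varphi(\alpha),c)=i(\alpha,x)$, so consider two curves $\alpha,\beta\neq x$. If $i(\alpha,\beta)=0$, a single $\iota_n$ applies to their union, and so $i(\varphi(\alpha),\varphi(\beta))=0$.

Conversely, suppose $i(\varphi(\alpha),\varphi(\beta))=0$, and put the union of the images in normal position. By uniqueness of the arcs and Lemma \ref{arcs}, its arcs in $W$ are copies of $b_{n-1}$ and $b_n$ for some $n$. It can thus be isotoped into $\iota_n(U)$, and pulling back gives disjoint representatives of $\alpha$ and $\beta$. A superinjective map is injective, so $\varphi$ is edge-preserving.

\emph{The map is Lipschitz.} The standard tracks of our pants decomposition lie in $U$, and their cones cover $\ML(S_1)$. Divide each cone according to whether the indices of the arcs in $A$ are all at most $0$, all at least $2k$, or all in $\{n-1,n\}$ for some $1\leq n\leq2k$. Laminations containing $x$ belong to the first two ranges. These are finitely many closed rational polyhedral cones. On each of them $\Phi$ is induced by one $\iota_n$, which takes the track to a track on $S_2$. By (T1), each function $i(\Phi(\cdot),\delta)$ is continuous and piecewise linear with finitely many pieces, and hence Lipschitz.

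\emph{The image fills.} Let $y$ be a curve that meets $A$ in the single arc $a_0$. For $1\leq n\leq2k$,
\[
[\varphi(T_x^ny)]-[\varphi(T_x^{n-1}y)]=f_{n-1}[c_n]\in[c_n]+\operatorname{span}\{[c_1],\dots,[c_{n-1}]\}.
\]
Together with $[\varphi(y)]$ and the classes of the curves in $Y$, these span $H_1(S_2)$. Suppose that a curve $\delta$ has intersection number zero with every image. Then $\delta$ is separating. Any two curves of $S_1$ intersect a common third curve, so by superinjectivity all images lie on one side of $\delta$. They then cannot span $H_1(S_2)$, which is a contradiction.
\end{proof}

\end{document}
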